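\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MN}{\mathbb{N}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\ME}{\mathbb{E}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
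\DeclareMathOperator{\lin}{lin}

\begin{document}
\title[Affine diffusions and branching on positive operators]{Affine diffusions and branching on positive Hilbert--Schmidt and trace class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine Markov processes with continuous paths and a non-trivial martingale part on the full cone of positive Hilbert--Schmidt operators, and on the full cone of positive trace class operators, of an infinite-dimensional Hilbert space. The existence of such processes was left open by Cox, Karbach and Khedher [\textit{Stochastic Process.\ Appl.} \textbf{151} (2022) 191--229].

The noise is of branching type rather than of Wishart type, and we prove that this is forced: every stochastically continuous affine process on either cone is infinitely decomposable, and is a branching process with immigration. No regularity or moment condition is assumed. On positive semi-definite $d\times d$ matrices with $d\geq2$, by contrast, diffusion and infinite decomposability exclude each other. In the Hilbert--Schmidt case we also show that a bounded diffusion coefficient must vanish, even when the linear drift is unbounded.
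\end{abstract}
\maketitle

\section{Introduction}
This article is about the noise that an \emph{affine} process can carry on a cone of positive operators. Let $\cH^+$ be the cone of positive Hilbert--Schmidt operators, or of positive trace class operators, on an infinite-dimensional Hilbert space. A Markov process $X$ on $\cH^+$ is affine if
\begin{equation}\label{eq:affine}
\ME\big[\E^{-\langle X_t,u\rangle}\,\big|\,X_0=x\big]=\E^{-\phi_t(u)-\langle x,\psi_t(u)\rangle}
\end{equation}
for all $t\geq0$, all $x\in\cH^+$ and all $u$ in the dual cone. Such processes serve as tractable covariance processes in models for forward curves.

Cox, Karbach and Khedher \cite{CKK22} constructed a large class of pure-jump affine processes on positive Hilbert--Schmidt operators. They asked whether a diffusion part is possible and under what conditions, observing that this would require a non-commutative analogue of a superprocess. They also asked what can be done on trace class operators and without moment conditions. Our results, stated in full in Theorems~\ref{thm:structure}, \ref{thm:bounded} and~\ref{thm:existence}, can be summarized as follows.

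\begin{theorem}\label{thm:intro}
Let $\cH^+$ be either of the two cones.
\begin{enumerate}
\item There exist affine processes on all of $\cH^+$ with norm-continuous paths such that, for some positive $h$, the process $\langle X,h\rangle$ is a non-constant continuous martingale. Their Laplace transforms are given by a scalar Riccati--Volterra equation.
\item Every stochastically continuous affine process on $\cH^+$ is a branching process with immigration and is infinitely decomposable: if $(\phi,\psi)$ are its exponents, then $(c\phi,\psi)$ are the exponents of an affine process for every $c\geq0$.
\item In the Hilbert--Schmidt case, suppose that $\psi$ solves a generalized Riccati equation whose linear part generates a $C_0$-semigroup and whose quadratic part is bounded. Then the quadratic part is zero.
\end{enumerate}
\end{theorem}

The matrix case is very different. On the cone $\MS_d^+$ of positive semi-definite matrices, Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite{CFMT11} showed that the diffusion part is of Wishart type, and that the constant drift must dominate $d-1$ times the diffusion parameter. For $d\geq2$ the process is infinitely decomposable only if there is no diffusion. Letting $d\to\infty$ suggests that there are no affine diffusions on $\cH^+$, and the known infinite-dimensional results point the same way. The Wishart processes constructed by Cox, Cuchiero and Khedher \cite{CCK24} live on operators of bounded finite rank, and for injective covariance and bounded drift this is shown there to be necessary. The processes on the whole cone in \cite{CKK22,Kar23} are of pure-jump type, as are those with unbounded drift in \cite{Kar24}. Theorem~\ref{thm:intro} shows that Wishart noise does disappear in infinite dimensions, and that another kind of continuous noise takes its place.

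For i) we let mass leave through an unbounded drift, branch at a \emph{catalyst} outside the state space, and return along an entrance law of infinite mass. The commutative model for this is the super-Brownian motion with a single point catalyst of Dawson and Fleischmann \cite{DF94}; see also \cite{FL95}. Returning escaped mass is also a known device for quantum dynamical semigroups, see \cite{SHW17}. The scalar equation that drives our processes is that of the integrated rough square-root process. It was studied in \cite{JR20} and by Abi Jaber \cite{AJ21}, and more recently in \cite{AJAS26,Zit26}; we claim no novelty for it. The Markovian lifts of square-root Volterra processes in \cite{CT20} live on cones that depend on the kernel, and for finitely many factors the state space is a linear image of an orthant \cite{ABB24}. The new point here is a realization on the full operator cone, with norm-continuous paths from every initial state.

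The main difficulty is in ii). In finite dimensions one reads such statements off the Riccati equations \cite{DFS03,CFMT11}, which are available because stochastic continuity implies differentiability in time. In infinite dimensions that implication fails. We therefore work directly with the transition kernels. We show that over a short time step the derivatives of $\psi$ have the signs required for infinite divisibility, up to two errors. The first error has a small sum over all steps. The second comes from fluctuations no larger than the immigration during the step, and a blow-up at the vertex of the cone shows that it is negligible in infinite dimensions.

\subsection{Layout of the article}
Section~\ref{sec:results} contains the definitions, the main results and two examples. In Section~\ref{sec:exponents} we prove the estimates for one time step. The blow-up argument and the proofs of ii) and iii) are in Section~\ref{sec:structure}. The diffusions are constructed in Section~\ref{sec:existence}, which does not depend on Sections~\ref{sec:exponents} and~\ref{sec:structure}. Section~\ref{sec:outlook} lists what remains open, and Appendix~\ref{sec:appendix} contains a lemma on laws on the half-line.

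\subsection{Notation}
Convolution of measures, and of functions on $(0,\infty)$, is denoted by $*$. For non-decreasing $A$ we put $(f*\D A)(t)=\int_{[0,t]}f(t-s)\D A_s$. The quadratic variation of a continuous local martingale $M$ is $[M]$, and $r^-=\max(-r,0)$. Constants $C$ may change from line to line.

\subsection{Setting}\label{ssec:setting}
Let $(H,(\cdot,\cdot))$ be a real separable Hilbert space of infinite dimension. We treat two cases together.
\begin{itemize}[leftmargin=3.5em]
\item[(HS)] $\cH=\cU$ is the space of self-adjoint Hilbert--Schmidt operators on $H$.
\item[(TC)] $\cH$ is the space of self-adjoint trace class operators, and $\cU$ is the space of bounded self-adjoint operators.
\end{itemize}
Each space carries its usual norm and the operator order, with positive cones $\cH^+$ and $\cU^+$. The space $\cH$ is separable, and $\cU$ is its dual under $\langle x,u\rangle=\Tr(xu)$.

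We use the following standard facts. The operators $e\otimes e$, $e\in H$, span a dense subspace of $\cH$. Every additive map $\cH^+\to[0,\infty)$ equals $\langle\cdot,u\rangle$ for some $u\in\cU^+$. If $-u\leq v\leq u$, then $\|v\|\leq\|u\|$. A weak-$*$ null sequence in $\cU$ is bounded and tends to zero uniformly on compact subsets of $\cH$. A probability measure on $\cH^+$ is determined by its Laplace transform on $\cU^+$.

\section{Affine processes on \texorpdfstring{$\cH^+$}{H+} and statement of main results}\label{sec:results}

\begin{definition}
A time-homogeneous Markov process on $\cH^+$ with transition probabilities $P_t(x,\D\xi)$, where $P_0(x,\cdot)=\delta_x$, is \emph{affine} with \emph{exponents} $\phi_t\colon\cU^+\to[0,\infty)$ and $\psi_t\colon\cU^+\to\cU^+$ if \eqref{eq:affine} holds for all $t\geq0$, $x\in\cH^+$ and $u\in\cU^+$. It is \emph{stochastically continuous} if $t\mapsto P_t(x,\cdot)$ is weakly continuous on $[0,\infty)$ for every $x$, where $\cH^+$ carries the norm topology.
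\end{definition}

The Chapman--Kolmogorov equations are equivalent to
\begin{equation}\label{eq:flow}
\phi_{s+t}(u)=\phi_s(u)+\phi_t(\psi_s(u)),\qquad \psi_{s+t}(u)=\psi_t(\psi_s(u)).
\end{equation}
Under stochastic continuity, $t\mapsto\phi_t(u)$ is continuous, and $t\mapsto\psi_t(u)$ is weak-$*$ continuous and hence locally bounded. Moreover, $\{P_t(x,\cdot):t\leq T\}$ is tight by Prokhorov's theorem.

\begin{theorem}\label{thm:structure}
Let $X$ be a stochastically continuous affine process on $\cH^+$ with exponents $(\phi,\psi)$. Then for every $c\geq0$ there is a stochastically continuous affine process on $\cH^+$ with exponents $(c\phi,\psi)$. In particular:
\begin{enumerate}
\item $X$ is a branching process with immigration. That is, the transition probabilities $P^0_t$ obtained for $c=0$ satisfy
\[
P^0_t(x+y,\cdot)=P^0_t(x,\cdot)*P^0_t(y,\cdot),\qquad P_t(x,\cdot)=P_t(0,\cdot)*P^0_t(x,\cdot).
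\]
\item $X$ is infinitely decomposable. That is, for every $n\in\MN$, the process started at $x$ has the finite-dimensional distributions of a sum of $n$ independent affine processes with exponents $(\phi/n,\psi)$ started at $x/n$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison to the finite-dimensional case]
The analogous statement holds on $\R_+^m\times\R^n$, see \cite[Theorem 2.15]{DFS03}. On $\MS_d^+$ with $d\geq2$ it fails for every affine process with a diffusion part, see \cite[Theorem 2.9]{CFMT11}. In this respect the operator cone behaves like the orthant and not like the matrix cones that approximate it.
\end{remark}

The next result restricts the form that a diffusion part can take. In the equation below, the generator of $T$ is the adjoint of the linear drift, $\Gamma$ is the diffusion coefficient, and $R$ accounts for the jumps.

\begin{theorem}\label{thm:bounded}
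Consider case \textup{(HS)}. Let $(T_t)_{t\geq0}$ be a $C_0$-semigroup on $\cH$ and let $\Gamma\colon\cH\times\cH\to\cH$ be bounded, symmetric and bilinear. Let $R\colon\cH^+\to\cH$ be continuous and bounded on bounded sets, with $\|R(u)\|=o(\|u\|^2)$ as $\|u\|\to\infty$. If the exponent $\psi$ of a stochastically continuous affine process satisfies
\[
\psi_t(u)=T_tu+\int_0^tT_{t-s}\big(R(\psi_s(u))-\Gamma(\psi_s(u),\psi_s(u))\big)\D s,\qquad t\geq0,\ u\in\cH^+,
\]
then $\Gamma=0$.
\end{theorem}

We now introduce the parameters of our diffusions. The semigroup $S$ is the \textbf{linear drift}, $h$ measures \textbf{mass}, $\eta$ is the \textbf{entrance law} from the catalyst, and $\beta$ is the \textbf{immigration rate}.

\begin{definition}\label{def:admissible}
An \emph{admissible parameter set} $(S,h,\eta,\beta)$ consists of
\begin{enumerate}
\item a $C_0$-semigroup $(S_t)_{t\geq0}$ on $\cH$ with $S_t\cH^+\subseteq\cH^+$;
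\item an operator $h\in\cU^+$ with $S_t^*h\leq h$ for all $t\geq0$;
\item a family $(\eta_t)_{t>0}$ in $\cH^+$ with $S_s\eta_t=\eta_{s+t}$, such that $N(t)\coloneqq\langle\eta_t,h\rangle$ is completely monotone;
\item a number $\beta\geq0$.
\end{enumerate}
We require that there are $\alpha\in(0,1)$, $0\leq\gamma<\min(\alpha/2,1-\alpha)$ and $C>0$ such that, for $0<s\leq t\leq1$,
\[
N(t)\geq C^{-1}t^{-\alpha},\qquad \|\eta_t\|\leq Ct^{-\alpha-\gamma},
\]
and, if $\gamma>0$, also $\|S_s^*h-S_t^*h\|\leq C(t^\gamma-s^\gamma)$.
\end{definition}

The function $N$ is locally integrable and completely monotone, and $N(0+)=\infty$. Hence there is a locally integrable, completely monotone $K>0$ with
\[
K*N=1\quad\text{on }(0,\infty),
\]
see \cite[Theorem 5.5.4]{GLS90}. For $x\in\cH$ put $G_x(t)=\langle x-S_tx,h\rangle$. If $x\in\cH^+$, then $G_x$ is continuous and non-decreasing. It records the part of the initial mass that has reached the catalyst by time $t$.

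\begin{theorem}\label{thm:existence}
Let $(S,h,\eta,\beta)$ be an admissible parameter set.
\begin{enumerate}
\item For every $x\in\cH^+$ there is, on some filtered probability space, a continuous martingale $M$ with $M_0=0$ such that
\begin{equation}\label{eq:X}
X_t=S_tx+\int_0^t\eta_{t-s}\D[M]_s
\end{equation}
defines an $\cH^+$-valued process with norm-continuous paths, and
\begin{equation}\label{eq:mass}
\langle X_t,h\rangle=\langle x,h\rangle+\beta t+M_t,\qquad t\geq0.
\end{equation}
These properties determine the law of $X$.
\item These laws define a stochastically continuous affine process on $\cH^+$, with
\begin{equation}\label{eq:exponents}
\phi_t(u)=\beta\int_0^tv(s)\D s,\qquad
\langle x,\psi_t(u)\rangle=\langle S_tx,u\rangle+\int_0^tv(t-s)\D G_x(s),
\end{equation}
where $v$ is the unique non-negative solution of $v+\frac12K*v^2=K*\langle\eta,u\rangle$.
\item For all $u\in\cU$ and $t\geq0$,
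\begin{gather*}
\langle X_t,u\rangle=\ME\langle X_t,u\rangle+\int_0^t\langle(K*\eta)(t-s),u\rangle\D M_s,\\
\ME[M_t^2]=\int_0^tK(t-s)\big(G_x(s)+\beta s\big)\D s.
\end{gather*}
In particular, $M$ is not identically zero on $[0,t]$ if $G_x(t)+\beta t>0$.
\end{enumerate}
\end{theorem}

In both examples below, $S_tx=U_txU_t^*$ for a contraction semigroup $U$ on $H$, and $\eta_t=b_t\otimes b_t$ with $U_sb_t=b_{s+t}$. Any $\beta\geq0$ is allowed. The choice $\beta=0$ gives part i) of Theorem~\ref{thm:intro}.

\begin{example}[Heat drift, cases (HS) and (TC)]
Let $H=L^2(0,\pi)$ and $U_t=\E^{t\Delta/2}$ with Dirichlet boundary conditions. For $j\in\MN$ let $e_j$ be the normalized eigenfunction of $-\Delta$ with eigenvalue $\lambda_j=4^j$. Take $\alpha=3/4$, $\gamma=1/8$ and
\[
h=\sum_j\lambda_j^{-\gamma}e_j\otimes e_j,\qquad b_t=\sum_j\lambda_j^{(\alpha+\gamma)/2}\E^{-\lambda_jt/2}e_j.
\]
Then $S_t^*h\leq h$, and
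\[
N(t)=\sum_j\lambda_j^\alpha\E^{-\lambda_jt},\quad
\|\eta_t\|=\sum_j\lambda_j^{\alpha+\gamma}\E^{-\lambda_jt},\quad
\Big\|\frac{\D}{\D t}S_t^*h\Big\|\leq\sum_j\lambda_j^{1-\gamma}\E^{-\lambda_jt}.
\]
For $\theta>0$ the sum $\sum_j\lambda_j^\theta\E^{-\lambda_jt}$ is comparable to $t^{-\theta}$ on $(0,1]$, so the parameters are admissible.
\end{example}

\begin{example}[Shift drift, case (TC)]
Let $H=L^2(0,\infty)$, let $U$ be the left shift, and let $h$ be the identity. For $\alpha\in(0,1)$ put $b_t(y)=c\,(t+y)^{-(1+\alpha)/2}$ with $c^2=\alpha/\Gamma(1-\alpha)$. Then $N(t)=\|\eta_t\|=t^{-\alpha}/\Gamma(1-\alpha)$, so the parameters are admissible with $\gamma=0$, and $K(t)=t^{\alpha-1}/\Gamma(\alpha)$. Here $\Tr X_t=\Tr x+\beta t+M_t$. For $\alpha>1/2$, the density of $[M]$ is a rough square-root process with Hurst index $\alpha-1/2$, by \cite[Lemma 2.1]{AJ21}. The vectors $b_t$ are linearly independent, so $X_t$ has infinite rank whenever $[M]_t>0$.
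\end{example}

\begin{proof}[Outline of the proofs]
For Theorem~\ref{thm:structure} we show that $(-1)^{k-1}$ times the $k$-th derivative of $\psi_t$ is positive in positive directions. Up to this sign, the derivatives are differences of cumulants of exponentially tilted laws. If $\phi_t(u)\leq p$ is small, then those of order $k\geq3$ are almost positive (Lemma~\ref{lem:higher}). Integrating the third derivative along a ray compares the second derivative at $u$ with that at a multiple of $u/p$ (Lemma~\ref{lem:second}). The latter is negligible by Proposition~\ref{prop:vertex}, which is the only step that needs infinite dimension. The chain rule then joins the time steps. Theorem~\ref{thm:bounded} also follows from Proposition~\ref{prop:vertex}.

For Theorem~\ref{thm:existence} we reduce \eqref{eq:X} and \eqref{eq:mass} to a scalar equation for $[M]$, solve it using first passage times of Brownian motion, and prove that the integral in \eqref{eq:X} is continuous in norm.
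\end{proof}

\section{Analysis of the Laplace exponents}\label{sec:exponents}
In this section and the next, $(\phi,\psi)$ are the exponents of a stochastically continuous affine process on $\cH^+$.

\subsection{Derivatives and cumulants}
Fix $t\geq0$ and $y\in\cH^+$, and write
\[
f=\phi_t,\qquad g=\langle y,\psi_t(\cdot)\rangle.
\]
For $s\geq0$, the function $f+sg$ is minus the logarithm of the Laplace transform of $P_t(sy,\cdot)$. So it is non-decreasing and concave on $\cU^+$, and it vanishes at $0$. Dividing by $s$ and letting $s\to\infty$ shows that $g$ has the same properties. In particular,
\begin{equation}\label{eq:sublinear}
\phi_t(\lambda u)\leq\lambda\phi_t(u),\qquad\psi_t(\lambda u)\leq\lambda\psi_t(u),\qquad\lambda\geq1.
\end{equation}

For $u\in\cU^+$ let $\cU_u$ be the space of all $v\in\cU$ with $-Cu\leq v\leq Cu$ for some $C\geq0$, normed by the least such $C$. Let $\ME_s^u$ denote expectation under the probability measure proportional to $\E^{-\langle\xi,u\rangle}P_t(sy,\D\xi)$, and put $Y_v(\xi)=\langle\xi,v\rangle$. Then
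\begin{equation}\label{eq:expmoment}
\ME_s^u\big[\E^{Y_u}\big]=\E^{f(u)+sg(u)}.
\end{equation}
Thus each $Y_v$ with $v\in\cU_u$ has exponential moments of small order. For $v_1,\dots,v_k\in\cU_u$, the joint cumulant of $Y_{v_1},\dots,Y_{v_k}$ under $\ME^u_s$ is $(f_k^u+sg_k^u)(v_1,\dots,v_k)$, where
\[
g_k^u(v_1,\dots,v_k)=(-1)^{k-1}\partial_{v_1}\cdots\partial_{v_k}g(u)
\]
and $f_k^u$ is defined in the same way. By concavity, $f_2^u$ and $g_2^u$ are positive semi-definite, $f_1^u(u)\leq f(u)$ and $g_1^u(u)\leq g(u)$.

\begin{lemma}\label{lem:smooth}
There are multilinear maps $\kappa_t^u$ on $\cU_u$, with values in $\cU$, such that
$g_k^u(v_1,\dots,v_k)=\langle y,\kappa_t^u(v_1,\dots,v_k)\rangle$ for all $y\in\cH^+$. If $-u\leq v_j\leq u$ for all $j$, then
\begin{equation}\label{eq:kappa-bound}
\pm\kappa_t^u(v_1,\dots,v_k)\leq C\psi_t(u),
\end{equation}
where $C$ depends only on $k$ and on an upper bound for $\phi_t(u)$. The map $\psi_t$ is infinitely Fr\'echet differentiable from a neighbourhood of $u$ in $\cU_u$ to $\cU_{\psi_t(u)}$, and its $k$-th derivative at $u$ is $(-1)^{k-1}\kappa_t^u$.
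\end{lemma}
\begin{proof}
If $g(u)=0$, then $g$ vanishes on $\cU_u\cap\cU^+$ by \eqref{eq:sublinear}. Otherwise take $s=0$ and $s=1/g(u)$. In both cases \eqref{eq:expmoment} bounds the moments of the $Y_{v_j}$, and hence their cumulants. Subtracting gives $|g_k^u(v_1,\dots,v_k)|\leq Cg(u)$. The quantities $Cg(u)\pm g_k^u(v_1,\dots,v_k)$ are non-negative and additive in $y$. This gives $\kappa_t^u$ and \eqref{eq:kappa-bound}.

By \eqref{eq:sublinear}, the derivatives at all points between $u/2$ and $2u$ are also bounded by constant multiples of $\psi_t(u)$. Taylor's formula, applied for each $y$, gives the last assertion.
\end{proof}

\subsection{Almost positive cumulants for small immigration}
Fix also $u\in\cU^+$ and $p\in(0,1]$ with $f(u)\leq p$, and put
\[
m=g(u),\qquad d=g(u)-g_1^u(u)\in[0,m],\qquad\sigma=\sup_{0\leq v\leq u}g_2^u(v,v).
\]
In this subsection the constants depend only on the order of the cumulants involved. They do not depend on $t$, $y$, $u$ or $p$.

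\begin{lemma}\label{lem:higher}
We have $g_2^u(u,u)\leq C(d+pm)$. For $k\geq3$ and $0\leq v_1,\dots,v_k\leq u$,
\[
g_k^u(v_1,\dots,v_k)\geq-Cp^{1/24}(\sigma+d+pm).
\]
\end{lemma}
\begin{proof}
We may assume $m>0$. Put $B=\sigma+d+pm$, so that $0<B\leq Cm$ by \eqref{eq:kappa-bound}. All directions below lie between $0$ and $u$. Let $z_v=Y_v-\ME_s^uY_v$ and $\Theta(r)=\E^r-1-r$, and recall that $\Theta(r)/r^2$ is positive and increasing. We have
\[
0\leq Y_v\leq Y_u,\qquad\ME_s^uY_u\leq p+sm.
\]
By \eqref{eq:expmoment}, $\ME_0^u[Y_u^j]\leq j!\,(\E^p-1)$. Hence $|f_j^u|\leq Cp$ for each $j\geq1$, and $\ME_s^u[z_v^2]\leq Cp+s\sigma$. We use three values of $s$.

\emph{Step 1: $s=1/m$.} Here $z_u\geq-2$ and $|z_v|\leq|z_u|+2$. So $z_u^2\leq C\Theta(z_u)$, and $|z_v|^j\leq C(z_v^2+\Theta(z_u))$ for $j\geq2$. By \eqref{eq:expmoment},
\[
\ME_s^u[\Theta(z_u)]\leq\E^{p+sd}-1\leq C(p+sd).
\]
Since $sg_2^u(u,u)\leq\ME_s^u[z_u^2]$, the first assertion follows. Moreover, all joint central moments of order $j\geq2$ are $O(sB)$. As $sB\leq C$, the same holds for the cumulants. Therefore
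\begin{equation}\label{eq:all-cumulants}
|g_j^u|\leq CB,\qquad j\geq2.
\end{equation}

\emph{Step 2: $s=1/(am)$, where $a=p^{-1/6}$.} For every $s\geq0$ we have $\log\ME_s^u[\E^{-az_v}]=\tilde f+s\tilde g$, where
\[
\tilde g=ag_1^u(v)-g(u+av)+g(u)\geq0,
\]
and the corresponding quantity $\tilde f$ lies in $[0,ap]\subseteq[0,1]$. For $s=1/(am)$ we have $-az_v\leq2$, so $\Theta(-az_v)\leq Ca^2z_v^2$. Hence $s\tilde g\leq Ca^2(p+s\sigma)$, and so
\begin{equation}\label{eq:gap}
\tilde g\leq Ca^3B=Cp^{-1/2}B.
\end{equation}

\emph{Step 3: $s=p^{1/2}/B$.} By \eqref{eq:gap}, $\ME_s^u[\E^{-az_v}]\leq C$. Thus $\|z_v^-\|_{L^4}\leq C/a=Cp^{1/6}$. By \eqref{eq:all-cumulants}, all cumulants of order at least two are $O(p^{1/2})$. Hence so are the even central moments, and therefore $\ME_s^u|z_v|^r=O(p^{1/2})$ for every real $r\geq2$. The moment--cumulant formula also gives
\[
\ME_s^u[z_{v_1}\cdots z_{v_k}]=sg_k^u(v_1,\dots,v_k)+O(p).
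\]
A negative product has a negative factor. H\"older's inequality with $r=4(k-1)/3\geq2$ therefore yields
\[
\ME_s^u[z_{v_1}\cdots z_{v_k}]\geq-\sum_{j=1}^k\|z_{v_j}^-\|_{L^4}\prod_{i\neq j}\|z_{v_i}\|_{L^r}\geq-Cp^{1/6+3/8}.
\]
Dividing by $s$ completes the proof, because $1/6+3/8-1/2=1/24$.
\end{proof}

\begin{lemma}\label{lem:second}
There is an absolute constant $q_0\in(0,1)$ such that, if $p\leq q\leq q_0$, then $\sigma\leq C(d+pm)$ and
\[
g_2^u(v,w)\geq g_2^{qu/p}(v,w)-Cq^{1/24}(d+pm),\qquad0\leq v,w\leq u.
\]
\end{lemma}
\begin{proof}
First let $p\leq q\leq1$. For $1\leq\lambda\leq q/p$ put $\sigma_\lambda=\sup_{0\leq v\leq u}g_2^{\lambda u}(v,v)$, and let $\Sigma_q$ be the supremum of these numbers. Since $f(\lambda u)\leq\lambda p\leq1$, the bounds \eqref{eq:kappa-bound} and \eqref{eq:sublinear} give $\sigma_\lambda\leq Cm/\lambda$. In particular $\Sigma_q<\infty$.

We apply Lemma~\ref{lem:higher} with $(u,p)$ replaced by $(\lambda u,\lambda p)$. Then $m$ is replaced by $g(\lambda u)\leq\lambda m$, and $\sigma$ by $\lambda^2\sigma_\lambda$. The quantity $d$ is replaced by
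\[
d+\int_1^\lambda r\,g_2^{ru}(u,u)\D r\leq d+\lambda^2\Sigma_q.
\]
For $0\leq v,w\leq u$ we obtain
\[
\frac{\D}{\D\lambda}g_2^{\lambda u}(v,w)=-\lambda^{-3}g_3^{\lambda u}(\lambda v,\lambda w,\lambda u)\leq C\frac{(\lambda p)^{1/24}}{\lambda}(\Sigma_q+d+pm).
\]
Integration gives, with an absolute constant $C_1$,
\begin{equation}\label{eq:ray}
g_2^{\lambda u}(v,w)\leq g_2^u(v,w)+\eps,\qquad\eps\coloneqq C_1q^{1/24}(\Sigma_q+d+pm).
\end{equation}
Hence $\Sigma_q\leq\sigma+\eps$. Using positive semi-definiteness, \eqref{eq:ray} at $\lambda=q/p$, and the Cauchy--Schwarz inequality, we also get
\[
g_2^u(v,v)\leq g_2^u(u,u)-2g_2^u(v,u-v)\leq g_2^u(u,u)+2\sigma_{q/p}+2\eps.
\]
With the first assertion of Lemma~\ref{lem:higher}, this gives $\Sigma_q\leq C(d+pm/q)+3\eps$.

Choose $q_0$ with $3C_1q_0^{1/24}\leq1/2$. Then $\sigma\leq\Sigma_q\leq\Sigma_{q_0}\leq C(d+pm)$ whenever $p\leq q\leq q_0$. Inserting this bound in \eqref{eq:ray} proves the second assertion.
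\end{proof}

\section{Infinite decomposability of affine processes on \texorpdfstring{$\cH^+$}{H+}}\label{sec:structure}

\subsection{Blow-up at the vertex of the cone}
Fix sequences $0<\delta_n\leq p_n\to0$ and a free ultrafilter $\omega$ on $\MN$. For every bounded sequence $a=(a_n)$ in $\cU^+$, the functions $\E^{-\langle\cdot,a_n\rangle}$ are uniformly bounded and uniformly Lipschitz on $\cH^+$. Stochastic continuity therefore gives
\begin{equation}\label{eq:near-identity}
\psi_{\delta_n}(a_n)-a_n\to0\quad\text{weak-}*.
\end{equation}
Call such a sequence \emph{tame} if $\phi_{\delta_n}(a_n)=O(p_n)$. A positive sequence dominated by a tame one is tame. The tame sequences form a convex cone $\cT$, by \eqref{eq:sublinear} and the inequality $1-\E^{-r-r'}\leq(1-\E^{-r})+(1-\E^{-r'})$ for $r,r'\geq0$. It follows that
\[
V=\{z=(z_n)\subset H:(z_n\otimes z_n)\in\cT\}
\]
is a vector space. Let $H_0\subseteq H$ be the subspace of constant sequences in $V$. For $z\in V$ let $\bar z\in H$ be the weak limit of $z_n$ along $\omega$.

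For $a\in\cT$ and $y\in\cH^+$ define
\[
\Phi(a)=\lim_\omega\phi_{\delta_n}(a_n/p_n),\qquad\Psi_y(a)=\lim_\omega p_n\langle y,\psi_{\delta_n}(a_n/p_n)\rangle.
\]
By \eqref{eq:sublinear} and \eqref{eq:near-identity}, for every $\lambda>0$ we have
\begin{equation}\label{eq:limit-bounds}
\Phi(\lambda a)\leq C_a\lambda,\qquad\Psi_y(\lambda a)\leq\lambda\lim_\omega\langle y,a_n\rangle.
\end{equation}

\begin{proposition}\label{prop:vertex}
\leavevmode
\begin{enumerate}
\item $H_0$ is dense in $H$.
\item For every $e\in H$, the function $\Psi_{e\otimes e}$ is additive and positively homogeneous on $\cT$.
\item If $(u_n)\in\cT$, $0\leq v_n,w_n\leq u_n$ and $q>0$, then
$p_n^{-1}\kappa_{\delta_n}^{qu_n/p_n}(v_n,w_n)\to0$ weak-$*$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Proof of i).} The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
be\otimes be\leq(be,e)\,b,\qquad b\in\cU^+,\ e\in H.
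\end{equation}
Take an injective $u\in\cU^+$. The function $s\mapsto\phi_s(u)$ is non-decreasing, hence differentiable at almost every $s$. At such a point, $\phi_\delta(\psi_s(u))=\phi_{s+\delta}(u)-\phi_s(u)=O(\delta)$. So the constant sequence $\psi_s(u)$ is tame, and $\psi_s(u)e\in H_0$ for all $e$ by \eqref{eq:CS}. Letting $s\to0$ shows that the weak closure of $H_0$ contains the range of $u$, which is dense. Since $H_0$ is a subspace, it is dense.

\emph{Step 2: The limit laws.} For $a\in\lin\cT$ consider the variable $\langle\xi,a_n\rangle/p_n$ under $P_{\delta_n}(p_ny,\D\xi)$. If $a\in\cT$, then by \eqref{eq:sublinear} its Laplace transform at $\lambda$ is at least $\E^{-C\lambda}$ once $p_n\leq\lambda$. So these variables are tight. Their finite-dimensional distributions converge along $\omega$ to those of a process $(Y(a))_{a\in\lin\cT}$, whose law we call $Q_y$. Each linear relation between indices holds almost surely for $Y$. For $a\in\cT$ we have $Y(a)\geq0$ and
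\[
\ME_{Q_y}\big[\E^{-Y(a)}\big]=\E^{-\Phi(a)-\Psi_y(a)}.
\]
As $\Psi_y$ is additive in $y$,
\begin{equation}\label{eq:convolution}
Q_{y+y'}*Q_0=Q_y*Q_{y'}.
\end{equation}
By \eqref{eq:limit-bounds}, $Y(a)$ is integrable. Put $\bar\Psi_y(a)=\ME_{Q_y}Y(a)-\ME_{Q_0}Y(a)$, which is linear in $a$. For $a\in\cT$ it equals $\lim_{\lambda\downarrow0}\Psi_y(\lambda a)/\lambda$. Concavity and \eqref{eq:limit-bounds} give
\begin{equation}\label{eq:mean}
0\leq\Psi_y(a)\leq\bar\Psi_y(a)\leq\lim_\omega\langle y,a_n\rangle,\qquad a\in\cT.
\end{equation}
The Laplace transforms also show that $Y(a)/s\to\bar\Psi_y(a)$ in probability under $Q_{sy}$ as $s\to\infty$.

For $z,z'\in V$ put $Z(z,z')=Y\big(\frac12(z\otimes z'+z'\otimes z)\big)$. Every finite matrix $(Z(z_i,z_j))$ is almost surely positive semi-definite. By \eqref{eq:mean},
\begin{equation}\label{eq:orthogonal}
\ME_{Q_{sy}}Z(z,z)=\ME_{Q_0}Z(z,z)\quad\text{if }y=\sum_{i=1}^de_i\otimes e_i\text{ and }(e_i,\bar z)=0\text{ for all }i.
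\end{equation}
Say that $Y(a)$ is \emph{quiet for $y$} if $|\ME_{Q_{sy}}\exp(\I\theta Y(a)/\sqrt s)|\to1$ as $s\to\infty$, for all $\theta\in\R$. This property is unchanged if $y$ or $a$ is rescaled. By \eqref{eq:convolution}, a variable is quiet for $y+y'$ if and only if it is quiet for both $y$ and $y'$.

\emph{Step 3: If $z,z_1\in V$, $(e_1,\bar z)=0$ and $(e_1,\bar z_1)=1$, then $Z(z_1,z)$ is quiet for $e_1\otimes e_1$.} This step plays the role of the drift condition in \cite{CFMT11}.

Let $d\in\MN$. Since $H$ is infinite-dimensional, we can choose orthonormal vectors $e_2,\dots,e_d$ orthogonal to $\bar z$ and $\bar z_1$. Then $e_1,\dots,e_d$ are linearly independent. By i) there are $z_2,\dots,z_d\in H_0$ such that $(e_i,\bar z_j)=\delta_{ij}$ for all $i,j\leq d$. Put
\[
y=\sum_{i=1}^de_i\otimes e_i,\qquad W_s=s^{-1/2}\big(Z(z_j,z)\big)_{j\leq d},\qquad b=\ME_{Q_0}Z(z,z).
\]
Let $\Lambda$ be the largest eigenvalue of $(Z(z_i,z_j))_{i,j\leq d}$. Positive semi-definiteness gives
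\[
|W_s|^2\leq s^{-1}\Lambda\,Z(z,z).
\]
Under $Q_{sy}$ the matrix $s^{-1}(Z(z_i,z_j))$ converges in probability to a constant matrix, which is at most the identity by \eqref{eq:mean}. So $Q_{sy}(\Lambda\leq2s)\to1$. Together with \eqref{eq:orthogonal}, this shows that the laws of $W_s$ under $Q_{sy}$ are tight as $s\to\infty$, and that every limit $W$ satisfies $\ME|W|^2\leq2b$.

Let $\nu$ be a limit law for $d=1$, along some sequence $s\to\infty$. For a given $d\geq2$, pass to a subsequence along which $W_s$ converges in law to some $W$. By \eqref{eq:convolution},
\[
Q_{sy}*Q_0^{*(d-1)}=Q_{se_1\otimes e_1}*\dots*Q_{se_d\otimes e_d}.
\]
Under $Q_0$ the vector $W_s$ tends to zero. Under $Q_{se_i\otimes e_i}$ its $j$-th coordinate tends to zero in $L^1$ for $j\neq i$, by \eqref{eq:orthogonal} and the bound $|Z(z_j,z)|\leq Z(z_j,z_j)+Z(z,z)$. Hence $W$ has independent coordinates, and the first has law $\nu$.

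Now apply an orthogonal $d\times d$ matrix $O$ to both families $(e_i)$ and $(z_i)$. This preserves $y$ and the relations $(e_i,\bar z_j)=\delta_{ij}$ and $(e_i,\bar z)=0$, and it replaces $W_s$ by $OW_s$. So $OW$ also has independent coordinates. The covariance matrix of $W$ is thus diagonal in every orthonormal basis, and is a multiple of the identity. Consequently $d\operatorname{Var}(\nu)\leq2b$. Since $d$ is arbitrary, every limit law $\nu$ is a point mass, which proves the claim.

\emph{Step 4: $\Psi_{e\otimes e}(z\otimes z)=\bar\Psi_{e\otimes e}(z\otimes z)$ for all $e\in H$ and $z\in V$.} If $(e,\bar z)=0$, both sides vanish by \eqref{eq:mean}. Otherwise rescale $e$ so that $(e,\bar z)=1$. Choose $e'\neq0$ orthogonal to $\bar z$, and $z'\in H_0$ with $(e,z')=0$ and $(e',z')=1$. By Step 3, the variable
\[
Z(z+z',z-z')=Z(z,z)-Z(z',z')
\]
is quiet for $(e+e')\otimes(e+e')$ and for $(e-e')\otimes(e-e')$. These two operators add up to $2e\otimes e+2e'\otimes e'$, so the variable is quiet for $e\otimes e$. By \eqref{eq:orthogonal}, $Z(z',z')$ is bounded in $L^1(Q_{se\otimes e})$. Hence $Z(z,z)$ is quiet for $e\otimes e$. By Lemma~\ref{lem:halfline}, $\lambda\mapsto\Psi_{e\otimes e}(\lambda z\otimes z)$ is linear, as required.

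\emph{Step 5: Proof of ii).} Let $a\in\cT$ and $y=e\otimes e$. Put $z_n=a_ne/(a_ne,e)^{1/2}$, with $z_n=0$ if the denominator vanishes. By \eqref{eq:CS}, both $z\otimes z$ and $a-z\otimes z$ are tame. Also $\langle y,a_n-z_n\otimes z_n\rangle=0$. By \eqref{eq:mean}, Step 4 and monotonicity,
\[
\bar\Psi_y(a)=\bar\Psi_y(z\otimes z)=\Psi_y(z\otimes z)\leq\Psi_y(a)\leq\bar\Psi_y(a).
\]
Thus $\Psi_y$ agrees on $\cT$ with the linear function $\bar\Psi_y$.

\emph{Step 6: Proof of iii).} Let $y=e\otimes e$. Consider the covariance of $\langle\xi,v_n\rangle/p_n$ and $\langle\xi,w_n\rangle/p_n$ under $P_{\delta_n}(p_ny,\cdot)$ tilted by $\E^{-q\langle\xi,u_n\rangle/p_n}$. Subtracting the same covariance for $y=0$ leaves
\[
p_n^{-1}\big\langle y,\kappa_{\delta_n}^{qu_n/p_n}(v_n,w_n)\big\rangle.
\]
Since $0\leq v_n,w_n\leq u_n$, the tilted moments are integrals of bounded continuous functions, divided by a normalizing constant with positive limit. The limit along $\omega$ is therefore the corresponding difference for $Q_y$ and $Q_0$. This equals
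\[
-\partial_\theta\partial_{\theta'}\Psi_y(qu+\theta v+\theta'w)\big|_{\theta=\theta'=0},
\]
which is zero by ii). As $\omega$ was arbitrary, the ordinary limit is zero. The sequence in iii) is bounded by \eqref{eq:kappa-bound}, \eqref{eq:sublinear} and \eqref{eq:near-identity}. Since the operators $e\otimes e$ span a dense subspace of $\cH$, it is weak-$*$ null.
\end{proof}

\subsection{Positivity of all cumulants}
\begin{proposition}\label{prop:positive}
For all $t\geq0$, $u\in\cU^+$, $k\in\MN$ and $0\leq v_1,\dots,v_k\leq u$ we have $\kappa_t^u(v_1,\dots,v_k)\geq0$.
\end{proposition}
\begin{proof}
For $k=1$ this is the monotonicity of $\psi_t$. Let $k\geq2$ and assume the assertion for all lower orders. Fix $t>0$ and $x\in\cH^+$. For $n\in\MN$ put
\[
\delta=t/n,\qquad u_i=\psi_{i\delta}(u),\qquad p_i=\delta+\phi_\delta(u_i)=\delta+\phi_{(i+1)\delta}(u)-\phi_{i\delta}(u).
\]
Then $\sum_{i<n}p_i=t+\phi_t(u)$, and $\max_{i<n}p_i\to0$ as $n\to\infty$. The $u_i$ are bounded uniformly in $i\leq n$ and $n$.

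Define positive linear functionals on $\cU_{u_i}$ by $\ell_i(w)=\langle x,\kappa_{t-i\delta}^{u_i}(w)\rangle$. By \eqref{eq:flow} and the chain rule, $\ell_i(w)=\ell_{i+1}(\kappa_\delta^{u_i}(w))$. Also $\ell_n=\langle x,\cdot\rangle$ and $\ell_i(u_i)\leq\langle x,\psi_t(u)\rangle$.

For non-empty $J\subseteq\{1,\dots,k\}$ put $v_i^J=\kappa_{i\delta}^u((v_j)_{j\in J})$. If $J$ is a proper subset, then $0\leq v_i^J\leq Cu_i$ by the induction hypothesis and \eqref{eq:kappa-bound}, with $C$ independent of $i$ and $n$. By Lemma~\ref{lem:smooth}, Fa\`a di Bruno's formula applies to $\psi_\delta\circ\psi_{i\delta}$ and gives
\[
v_{i+1}^{\{1,\dots,k\}}=\sum_\pi\kappa_\delta^{u_i}\big((v_i^J)_{J\in\pi}\big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. Apply $\ell_{i+1}$ and sum over $i$. The terms with one block telescope, and $v_0^{\{1,\dots,k\}}=0$. Hence
\begin{equation}\label{eq:telescope}
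\langle x,\kappa_t^u(v_1,\dots,v_k)\rangle=\sum_{i<n}\ \sum_{|\pi|\geq2}\ell_{i+1}\Big(\kappa_\delta^{u_i}\big((v_i^J)_{J\in\pi}\big)\Big).
\end{equation}

At time $\delta$ and base point $u_i$, the quantity $d+pm$ of Section~\ref{sec:exponents} equals $\langle y,D_i\rangle$, where
\[
D_i=u_{i+1}-\kappa_\delta^{u_i}(u_i)+p_iu_{i+1}.
\]
Since $\ell_{i+1}(D_i)=\ell_{i+1}(u_{i+1})-\ell_i(u_i)+p_i\ell_{i+1}(u_{i+1})$, a second telescoping gives
\begin{equation}\label{eq:summable}
\sum_{i<n}\ell_{i+1}(D_i)\leq\big(1+t+\phi_t(u)\big)\langle x,\psi_t(u)\rangle.
\end{equation}

Fix $q\in(0,q_0]$, and take $n$ so large that $p_i\leq q$ for all $i<n$. Lemmas~\ref{lem:higher} and~\ref{lem:second} hold for every $y\in\cH^+$ with the same constants. They therefore give the operator inequalities
\[
\kappa_\delta^{u_i}\big((v_i^J)_{J\in\pi}\big)\geq-Cq^{1/24}D_i+p_iw_{i,\pi},
\]
where $w_{i,\pi}=0$ if $|\pi|\geq3$, and $w_{i,\pi}=p_i^{-1}\kappa_\delta^{qu_i/p_i}(v_i^J,v_i^{J'})$ if $\pi=\{J,J'\}$. By \eqref{eq:kappa-bound} and \eqref{eq:sublinear}, $\pm w_{i,\pi}\leq Cq^{-1}u_{i+1}$.

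We claim that $\max_{i<n}|\ell_{i+1}(w_{i,\pi})|\to0$ as $n\to\infty$. Let $i=i(n)$ attain the maximum. By Proposition~\ref{prop:vertex} iii), $w_{i,\pi}\to0$ weak-$*$. The number $\ell_{i+1}(w_{i,\pi})$ is the difference of the values at $x'=x$ and $x'=0$ of
\[
\frac{\int\langle\xi,w_{i,\pi}\rangle\,\E^{-\langle\xi,u_{i+1}\rangle}P_{t-(i+1)\delta}(x',\D\xi)}{\int\E^{-\langle\xi,u_{i+1}\rangle}P_{t-(i+1)\delta}(x',\D\xi)}.
\]
The denominator is at least $\E^{-\phi_t(u)-\langle x,\psi_t(u)\rangle}$. The integrand in the numerator is bounded by $C/q$ and tends to zero uniformly on compact sets. The measures form a tight family, so the claim follows.

Letting $n\to\infty$ in \eqref{eq:telescope} and using \eqref{eq:summable}, we obtain
$\langle x,\kappa_t^u(v_1,\dots,v_k)\rangle\geq-Cq^{1/24}$, with $C$ independent of $q$. Now let $q\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
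Fix an orthonormal basis of $H$, and let $\Pi_d$ be the projection onto the span of the first $d$ basis vectors. Identify $\MS_d^+$ with $\Pi_d\cU^+\Pi_d$.

\emph{Step 1: From matrices to operators.} Let $L_1,L_2\colon\cU^+\to(0,1]$ be sequentially weak-$*$ continuous. Suppose that, for every $d$, each of them restricts to the Laplace transform of a probability measure on $\MS_d^+$. Suppose also that $L_1L_2$ is the Laplace transform of a probability measure $\mu$ on $\cH^+$. We claim that $L_1$ and $L_2$ are Laplace transforms of probability measures on $\cH^+$.

The laws on $\MS_d^+$ are consistent, so they define independent infinite positive semi-definite random matrices $Z_1$ and $Z_2$. Their sum has the law of the matrix of an operator with law $\mu$. A positive semi-definite matrix dominated by the matrix of an element of $\cH^+$ is itself the matrix of an element of $\cH^+$. So $Z_j\in\cH^+$ almost surely. Its Laplace transform equals $L_j$ at $\Pi_du\Pi_d$ for every $d$, and hence at $u$.

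The continuity assumption holds for $\E^{-c\phi_t}$ and $\E^{-\langle x,\psi_t\rangle}$, by dominated convergence in \eqref{eq:affine}.

\emph{Step 2: The branching part.} We use the Bernstein--Hausdorff--Widder--Choquet theorem, see \cite[Theorem 2.2]{SS14}. It states that a smooth function $L$ on an open convex cone in finite dimensions is the Laplace transform of a positive measure on the dual cone if $(-1)^k\partial_{v_1}\cdots\partial_{v_k}L\geq0$ for all $k\geq0$ and all $v_j$ in the cone.

If $u$ is in the interior of $\MS_d^+$, then $\MS_d^+\subseteq\cU_u$. By Proposition~\ref{prop:positive} and Fa\`a di Bruno's formula, $L=\E^{-\langle x,\psi_t\rangle}$ satisfies the hypothesis there. The measure has mass one because $L$ is continuous at $0$. Step 1, with $L_2=\E^{-\phi_t}$, gives a probability measure $P_t^0(x,\cdot)$ on $\cH^+$ with Laplace transform $L$. It is measurable in $x$ by a monotone class argument.

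\emph{Step 3: The immigration part.} Let $\delta=t/n$ and $\nu_i=\int P_\delta(0,\D\xi)P^0_{i\delta}(\xi,\cdot)$. For $c\geq0$, the compound Poisson law with intensity measure $c\sum_{i<n}\nu_i$ has Laplace exponent
\[
c\sum_{i<n}\big(1-\E^{-\phi_\delta(\psi_{i\delta}(u))}\big).
\]
This tends to $c\phi_t(u)$ as $n\to\infty$, by \eqref{eq:flow} and the continuity of $s\mapsto\phi_s(u)$. By the continuity theorem for Laplace transforms, $\E^{-c\phi_t}$ is the Laplace transform of a probability measure on each $\MS_d^+$. For $c\leq1$, apply Step 1 to $\E^{-c\phi_t}$ and $\E^{-(1-c)\phi_t}$ to obtain a law on $\cH^+$. Larger $c$ are reached by convolution.

Convolving with $P^0_t(x,\cdot)$ gives kernels $P_t^c$ with exponents $(c\phi_t,\psi_t)$. These exponents satisfy \eqref{eq:flow}, so the kernels satisfy the Chapman--Kolmogorov equations.

\emph{Step 4: Stochastic continuity.} It suffices to treat $c\leq1$. The set of all $z\in\cH^+$ dominated by some element of a given compact subset of $\cH^+$ is relatively compact. This follows from the monotonicity of the norm and H\"older's inequality for Schatten norms, in the form
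\[
\|(1-\Pi_d)z\|^2\leq\|z\|\,\|(1-\Pi_d)z(1-\Pi_d)\|.
\]
Since $P_t^c(x,\cdot)*P_t^{1-c}(0,\cdot)=P_t(x,\cdot)$, the family $\{P_t^c(x,\cdot):t\leq T\}$ is therefore tight. Its Laplace transforms are continuous in $t$, so it is weakly continuous.

Assertion i) follows by comparing Laplace transforms. For ii), iterating \eqref{eq:affine} shows that the joint Laplace exponent at finitely many times is linear in $(c,x)$.\qed

\subsection{Proof of Theorem \ref{thm:bounded}}
We use Proposition~\ref{prop:vertex} with $\delta=\delta_n=p_n=1/n$. Let $u$ be a finite sum of operators $z\otimes z$ with $z\in H_0$, so that the constant sequence $u$ is tame. For $\delta\leq\lambda\leq1$ and $r\in[0,1]$ put $w(r)=\delta\psi_{\delta r}(\lambda u/\delta)$. By \eqref{eq:sublinear}, $0\leq w(r)\leq\lambda\psi_{\delta r}(u)$, and so $\|w(r)\|\leq C\lambda$. The Riccati equation becomes
\[
w(r)=\lambda T_{\delta r}u+\int_0^rT_{\delta(r-s)}\big(\delta^2R(w(s)/\delta)-\Gamma(w(s),w(s))\big)\D s.
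\]
For fixed $\lambda$, the term containing $R$ tends to zero uniformly as $n\to\infty$. Hence $w(r)=\lambda u+O(\lambda^2)+o(1)$, uniformly in $r$. Substituting this back gives
\[
w(1)=\lambda u-\lambda^2\Gamma(u,u)+O(\lambda^3)+o(1).
\]
For $y=e\otimes e$ we conclude that $\Psi_y(\lambda u)=\lambda\langle y,u\rangle-\lambda^2\langle y,\Gamma(u,u)\rangle+O(\lambda^3)$. The left-hand side is linear in $\lambda$, so $\Gamma(u,u)=0$. Such $u$ are dense in $\cH^+$, and $\cH=\cH^+-\cH^+$. Continuity and polarization give $\Gamma=0$.\qed

\section{Existence of affine diffusions on \texorpdfstring{$\cH^+$}{H+}}\label{sec:existence}
Fix an admissible parameter set and put $\bar K(t)=\int_0^tK(s)\D s$. Since $N$ is non-increasing, $\bar K(t)N(t)\leq(K*N)(t)=1$. As $K$ is non-increasing and convex, on every interval $(0,T]$ we have
\begin{equation}\label{eq:K}
K(t)\leq Ct^{\alpha-1},\qquad|K'(t)|\leq Ct^{\alpha-2}.
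\end{equation}
By the semigroup property, the two upper bounds in Definition~\ref{def:admissible} also hold on $(0,T]$. In this section constants may depend on $T$.

\subsection{The scalar equation}
An \emph{input} is a continuous non-decreasing function $G$ with $G(0)=0$. A \emph{solution with input $G$} is a continuous local martingale $M$ with $M_0=0$ such that
\begin{equation}\label{eq:scalar}
A=K*Z,\qquad\text{where }A=[M]\text{ and }Z=G+M.
\end{equation}
Convolving with $N$ or with $K$ shows that \eqref{eq:scalar} is equivalent to
\begin{equation}\label{eq:scalar-N}
N*\D A=Z\quad\text{almost everywhere on }(0,\infty).
\end{equation}
In particular $Z\geq0$. So $G(t)+M$ is a non-negative local martingale on $[0,t]$, and $\ME A_t\leq(K*G)(t)<\infty$. Hence $M$ is a square-integrable martingale, and
\begin{equation}\label{eq:EA}
\ME[M_t^2]=\ME A_t=(K*G)(t).
\end{equation}

Equation \eqref{eq:scalar} is of the type studied in \cite{AJ21}. We include proofs of the next three lemmas because we need arbitrary inputs and singular test functions. The use of first passage times is close to the inverse Gaussian scheme of \cite{AJA25}.

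\begin{lemma}\label{lem:clock}
For every deterministic input $G$ there exists a solution.
\end{lemma}
\begin{proof}
Let $W$ be a Brownian motion with its usual filtration. For $\eps\in\{1/j:j\in\MN\}$ set $A_t^\eps=0$ for $t<0$. Define $A^\eps$ on successive intervals of length $\eps$ by
\[
A_t^\eps=\inf\{l\geq0:N(\eps)l-W_l>L_t^\eps\},\qquad L_t^\eps=G(t)+\int_\eps^\infty A^\eps_{t-r}|N'(r)|\D r.
\]
Inductively, $L^\eps$ and $A^\eps$ are finite, non-decreasing and right-continuous. Each $A_t^\eps$ is a stopping time, since it is the first passage after $A^\eps_{t-\eps}$ over a level that is known at that time. At passage the level is attained exactly. With $N_\eps(t)=N(\max(t,\eps))$, this reads
\begin{equation}\label{eq:approx}
(N_\eps*\D A^\eps)(t)=N(\eps)A_t^\eps-\int_\eps^\infty A^\eps_{t-r}|N'(r)|\D r=G(t)+W_{A_t^\eps}.
\end{equation}

We show that $A^{\eps'}\leq A^\eps$ for $\eps'<\eps$. Suppose that this holds up to time $t-\eps'$. If $N(\eps)l-W_l>L_t^\eps$, then $l\geq A_t^\eps$, and so
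\[
N(\eps')l-W_l>L_t^\eps+\big(N(\eps')-N(\eps)\big)A_t^\eps\geq G(t)+\int_{\eps'}^\infty A^\eps_{t-r}|N'(r)|\D r\geq L_t^{\eps'}.
\]
Hence $A_t^{\eps'}\leq A_t^\eps$, and the claim follows by induction over intervals of length $\eps'$.

The decreasing limit $A=\lim_{\eps\downarrow0}A^\eps$ is non-decreasing and upper semicontinuous, hence right-continuous. Each $A_t$ is a stopping time. Put $Z=G+W_A$. Integrating \eqref{eq:approx} in time and using dominated convergence gives $N*A=1*Z$. Convolving with $K$ gives $A=K*Z$ almost everywhere. As $K*Z$ is continuous and $A$ is right-continuous, equality holds everywhere.

Thus $A$ is a continuous time change with $A_0=0$. So $M=W_A$ is a continuous local martingale in the time-changed filtration, with $[M]=A$; see \cite[Proposition V.1.5]{RY99}.
\end{proof}

\begin{lemma}\label{lem:riccati}
Let $f\geq0$ be a Borel function with $f(t)\leq Ct^{-\alpha-\gamma}$ on every $(0,T]$. Then $v+\frac12K*v^2=K*f$ has a unique non-negative Borel solution $v$ on $(0,\infty)$. It is the increasing limit of the solutions for $\min(f,j)$ as $j\to\infty$.
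\end{lemma}
\begin{proof}
Every non-negative solution satisfies $v\leq K*f\leq Ct^{-\gamma}$. If $w$ is the absolute difference of two solutions, then $w\leq CK*(t^{-\gamma}w)$. By \eqref{eq:K}, a bound $w\leq ct^\theta$ with $\theta\geq-\gamma$ improves to
\[
w\leq cC\,\mathrm{B}(\alpha,\theta-\gamma+1)\,t^{\theta+\alpha-\gamma},
\]
where $\mathrm{B}$ is the Beta function. We have $\alpha>\gamma$, and the Beta factor tends to zero as $\theta\to\infty$. Iteration gives $w=0$.

For existence, first let $f$ be bounded and choose $\lambda>\sup_{[0,T]}K*f$. Since $K$ is completely monotone, the resolvent $K_\lambda$ defined by $K_\lambda+\lambda K*K_\lambda=K$ is non-negative \cite[Theorem 5.3.1]{GLS90}. The equation is equivalent to
\[
v=K_\lambda*\big(f+\lambda v-\tfrac12v^2\big).
\]
The right-hand side is increasing in $f$ and in $v$, for $v$ with values in $[0,\lambda]$. It maps the order interval $[0,K*f]$ into itself, because $K_\lambda*(f+\lambda K*f)=K*f$. So the iterates starting from $0$ increase to a solution on $[0,T]$, and this solution is increasing in $f$. For general $f$ use monotone convergence.
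\end{proof}

\begin{lemma}\label{lem:laplace}
Let $M$ be a solution in a filtration $(\cF_t)$, with an $\cF_0$-measurable input $G$. For $f$ and $v$ as in Lemma~\ref{lem:riccati},
\[
\ME\big[\E^{-(f*\D A)(t)}\,\big|\,\cF_0\big]=\E^{-(v*\D G)(t)},\qquad t\geq0.
\]
\end{lemma}
\begin{proof}
Fix $t$. By monotone convergence and localization on $\cF_0$, we may assume that $f$ and $G(t)$ are bounded. For bounded Borel $\rho$ we have
\begin{equation}\label{eq:fubini}
\int_0^t\rho(t-s)\D A_s=\int_0^t(K*\rho)(t-s)\D Z_s.
\end{equation}
For $\rho=\mathbf 1_{[r,\infty)}$ with $0\leq r\leq t$, this is \eqref{eq:scalar} at time $t-r$, after integration by parts. The general case follows from the monotone class theorem. Taking $\rho=f-v^2/2$ gives $\E^{-(f*\D A)(t)}=\E^{-(v*\D G)(t)}\cE_t$, where
\[
\cE_r=\exp\Big(-\int_0^rv(t-s)\D M_s-\frac12\int_0^rv(t-s)^2\D A_s\Big),\qquad r\leq t.
\]
It remains to show that $\ME\cE_t=1$, since then $\cE$ is a martingale.

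Let $\tau_j=\inf\{s:A_s\geq j\}\wedge t$. By Novikov's criterion, $\MP^j=\cE_{\tau_j}\cdot\MP$ is a probability measure. Since $v\geq0$, Girsanov's theorem shows that $G(t)+M_{\cdot\wedge\tau_j}$ is a $\MP^j$-supermartingale. It dominates $Z_{\cdot\wedge\tau_j}\geq0$. On $\{\tau_j<t\}$, equation \eqref{eq:scalar} gives $j\leq\bar K(t)\sup_{s\leq\tau_j}Z_s$. The maximal inequality now yields
\[
\ME\cE_t\geq\MP^j(\tau_j=t)\geq1-\bar K(t)\,\ME[G(t)]/j.
\]
Let $j\to\infty$.
\end{proof}

\subsection{Continuity of the paths}
\begin{lemma}\label{lem:continuity}
Let $x\in\cH^+$ and let $M$ be a solution with input $G(t)=G_x(t)+\beta t$. Almost surely, $\int_0^t\eta_{t-s}\D A_s$ converges absolutely for every $t$ and is norm-continuous in $t$.
\end{lemma}
\begin{proof}
The function $\eta$ is continuous on $(0,\infty)$ and $A$ is continuous. So for $\delta>0$ the integral over $[0,(t-\delta)^+]$ is continuous in $t$. It therefore suffices to show that, almost surely,
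\begin{equation}\label{eq:uniform}
\lim_{\delta\downarrow0}\ \sup_{t\leq T}\int_{(t-\delta)^+}^t(t-s)^{-\alpha-\gamma}\D A_s=0.
\end{equation}
Write $A=A^0+A^1$, with $A^0=K*G$ and $A^1=K*M$.

\emph{Step 1: The random part.} Let $F$ vanish on $(-\infty,0]$ and satisfy $|F(t)-F(s)|\leq C|t-s|^\rho$ for $s,t\leq T$, where $0\leq\rho<1-\alpha$. Extend $K$ by zero to negative arguments. For $0\leq t\leq t+\delta\leq T$, the increment $(K*F)(t+\delta)-(K*F)(t)$ equals
\[
\int_{-\delta}^T\big(K(r+\delta)-K(r)\big)\big(F(t-r)-F(t)\big)\D r+F(t)\int_T^{T+\delta}K(r)\D r.
\]
By \eqref{eq:K} this is $O(\delta^{\alpha+\rho})$.

With $F=Z$ and $\rho=0$, we see that $A$ is $\alpha$-H\"older. By the Dambis--Dubins--Schwarz theorem, $M$ is then $\rho$-H\"older for every $\rho<\alpha/2$. Choose $\gamma<\rho<\min(\alpha/2,1-\alpha)$. With $F=M$, we see that $A^1$ is $(\alpha+\rho)$-H\"older. Integration by parts now bounds the contribution of $A^1$ to \eqref{eq:uniform}, taken as an improper integral at $s=t$, by a random constant times $\delta^{\rho-\gamma}$.

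\emph{Step 2: The deterministic part.} The function $A^0$ has the non-negative density $K*\D G$. Thus
\[
\Xi(t)\coloneqq\int_0^t(t-s)^{-\alpha-\gamma}\D A_s^0=(\zeta*\D G)(t),
\]
where $\zeta=K*t^{-\alpha-\gamma}$ is continuous on $(0,\infty)$ and $\zeta(t)\leq Ct^{-\gamma}$. The integrals over $[0,(t-\delta)^+]$ are continuous in $t$ and increase to $\Xi(t)$ as $\delta\downarrow0$. By Dini's theorem, it is enough to show that $\Xi$ is finite and continuous on $[0,T]$.

If $\gamma=0$, this follows by dominated convergence, since $\D G$ has no atoms. Let $\gamma>0$. Then, for every $x'\in\cH$, the function $G_{x'}$ is absolutely continuous with $|G_{x'}'(s)|\leq C\|x'\|s^{\gamma-1}$. So $\Xi$ is the convolution of two integrable functions that are bounded outside every neighbourhood of $0$. Hence it is finite and continuous on $(0,T]$.

If $x'$ is in the domain of the generator of $S$, then $G_{x'}'$ is bounded on $[0,T]$. Writing $G_x=G_{x'}+G_{x-x'}$, we get
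\[
\limsup_{t\downarrow0}\Xi(t)\leq C\|x-x'\|\,\mathrm{B}(1-\gamma,\gamma).
\]
The domain is dense, so $\Xi(t)\to0=\Xi(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
Let $M$ be a solution with input $G(t)=G_x(t)+\beta t$, given by Lemma~\ref{lem:clock}. Define $X$ by \eqref{eq:X}. It takes values in $\cH^+$, and its paths are norm-continuous by Lemma~\ref{lem:continuity}. We have
\[
\langle X_t,h\rangle=\langle x,h\rangle-G_x(t)+(N*\D A)(t).
\]
By \eqref{eq:scalar-N}, equation \eqref{eq:mass} holds for almost every $t$, and by continuity it holds for all $t$. Conversely, the same identity shows that every $M$ with the properties in i) is a solution with input $G$.

Take any such $M$ and fix $r\geq0$. Put $\tilde M_t=M_{r+t}-M_r$ and $\tilde A=[\tilde M]$. Since $S_t\eta_s=\eta_{t+s}$,
\[
X_{r+t}=S_tX_r+\int_0^t\eta_{t-s}\D\tilde A_s,\qquad\langle X_{r+t},h\rangle=\langle X_r,h\rangle+\beta t+\tilde M_t.
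\]
Thus $\tilde M$ is a solution in the filtration $(\cF_{r+t})_{t\geq0}$, with input $G_{X_r}(t)+\beta t$. For $u\in\cU^+$, Lemma~\ref{lem:laplace} with $f=\langle\eta,u\rangle$ gives
\[
\ME\big[\E^{-\langle X_{r+t},u\rangle}\,\big|\,\cF_r\big]=\exp\Big(-\beta\int_0^tv(s)\D s-\langle S_tX_r,u\rangle-(v*\D G_{X_r})(t)\Big).
\]
The map $x\mapsto\langle S_tx,u\rangle+(v*\D G_x)(t)$ is non-negative and additive on $\cH^+$. It is finite, by the case $r=0$ of the last formula. So it is given by some $\psi_t(u)\in\cU^+$.

Laplace transforms determine laws on $\cH^+$. Hence $X$ is Markov, its law is unique, and it is affine with exponents \eqref{eq:exponents}. Stochastic continuity follows from the continuity of the paths. This proves i) and ii).

The second formula in iii) is \eqref{eq:EA}. For the first, by linearity we may take $u\in\cU^+$. Apply \eqref{eq:fubini} to $\rho=\min(\langle\eta,u\rangle,j)$ and let $j\to\infty$. The stochastic integrals converge in $L^2$, because $\|(K*\eta)(t)\|\leq Ct^{-\gamma}$ and, by \eqref{eq:EA},
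\[
\ME\int_0^t(t-s)^{-2\gamma}\D A_s=\int_0^t(t-s)^{-2\gamma}\D A_s^0\leq C\,\Xi(t)<\infty.
\]
The integrals against $\D A$ and $\D G$ converge monotonically, and the latter is deterministic. This proves iii).\qed

\section{Conclusions and Outlook}\label{sec:outlook}
Affine diffusions exist on the full cones of positive Hilbert--Schmidt and trace class operators. Like all stochastically continuous affine processes there, they are branching processes with immigration. In the Hilbert--Schmidt case they cannot be described by a bounded diffusion coefficient. Two questions are not settled here.

\subsubsection*{On parametrizing all affine diffusions}
Theorems~\ref{thm:structure} and~\ref{thm:bounded} give necessary conditions, and Definition~\ref{def:admissible} gives sufficient ones. We do not claim that every affine diffusion arises from Theorem~\ref{thm:existence}, whose processes have one catalyst and are driven by one martingale. A complete list of parameters would have to allow for families of catalysts that exchange mass.

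\subsubsection*{On other operator algebras}
The estimates of Section~\ref{sec:exponents} use only the order structure. The operator structure enters the positivity of the cumulants through Proposition~\ref{prop:vertex}. It is natural to ask whether Theorem~\ref{thm:structure} holds on the positive cone of the predual of every von Neumann algebra with no summand of type $\mathrm{I}_d$, $2\leq d<\infty$.

\appendix
\section{A lemma on laws on the half-line}\label{sec:appendix}
\begin{lemma}\label{lem:halfline}
Let $\mu_s$, $s\geq0$, be probability measures on $[0,\infty)$ with Laplace transforms $L_s(\lambda)=\E^{-f(\lambda)-sg(\lambda)}$ for $\lambda\geq0$. Suppose that $\mu_0$ has a finite mean and that $|L_s(\I/\sqrt s)|\to1$ as $s\to\infty$. Then $g$ is linear.
\end{lemma}
\begin{proof}
Each $L_s$ is holomorphic on the open right half-plane and continuous on its closure. On a small half-disc centred at $0$, the functions $L_0$ and $L_1$ have no zeros. So $g=-\log(L_1/L_0)$ extends to this half-disc, and $L_s=L_0\E^{-sg}$ there by the identity theorem.

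For small real $\theta$ put $r(\theta)=\operatorname{Re}g(\I\theta)$, an even function. Since $|L_s|\leq1$ for all $s$, we have $r\geq0$. The assumption gives $r(\theta)=o(\theta^2)$.

For $\theta>0$ we have the standard inequality $1-|L_s(2\I\theta)|^2\leq4(1-|L_s(\I\theta)|^2)$. The finite mean gives $1-|L_0(\I\theta)|^2\leq C\theta$. Hence
\[
1-\E^{-2sr(2\theta)}\leq C\theta+8s\,r(\theta).
\]
If $r(2\theta)>0$, choose $s$ with $2sr(2\theta)=\sqrt\theta$. This gives
\[
(1-C\sqrt\theta)\,r(2\theta)\leq4r(\theta),
\]
which also holds if $r(2\theta)=0$. Iterating, for small $\theta$ we find $r(\theta)\leq C4^jr(2^{-j}\theta)$ with $C$ independent of $j$. The right-hand side tends to zero, so $r=0$ near $0$.

The symmetrizations of the $\mu_s$ therefore have the same characteristic function near $0$, and so they are tight. Hence the $\mu_s$, centred at medians $c_s$, are tight. The functions
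\[
\theta\mapsto\E^{\I\theta c_s}L_s(\I\theta)=L_0(\I\theta)\exp\big(\I(\theta c_s-s\operatorname{Im}g(\I\theta))\big)
\]
are thus equicontinuous at $0$. By continuity of the phase, $|\theta c_s-s\operatorname{Im}g(\I\theta)|\leq\pi/2$ on an interval around $0$ that does not depend on $s$.

Dividing by $s$ and letting $s\to\infty$ gives $g(\I\theta)=\I c\theta$ on this interval, for some $c\in\R$. So $L_1(\lambda)-\E^{-c\lambda}L_0(\lambda)$ vanishes on a segment of the imaginary axis. By the reflection principle it vanishes identically, that is, $g(\lambda)=c\lambda$.
\end{proof}

\end{document}
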